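\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{property}[theorem]{Property}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Orthogonality in least squares trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical least squares formulas for the length of an edge in a phylogenetic tree use only those pairs of taxa whose path touches the edge. Mihaescu and Pachter showed that a weighted least squares method has this property exactly when its variances are semi-multiplicative. They proved this by reducing to a tree with eight leaves and, for the converse, by induction over clades.

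We give a short proof that needs neither step. In each direction we work at a single vertex, write down one tree-additive map, and observe that it is orthogonal to itself. The same argument treats trees that are not binary, where one further condition on the variances is needed.
\end{abstract}

\section{Introduction}

Trees have been fitted to distances by least squares since the work of Cavalli-Sforza \& Edwards \cite{CE} and Fitch \& Margoliash \cite{FM}. To state the problem, let $T$ be a phylogenetic $X$-tree, that is, a tree with leaf set $X$, $|X|\ge 3$, and no vertex of degree two \cite{SS}. It is {\em binary} if all interior vertices have degree three. A {\em dissimilarity map} is a real function on the unordered pairs of distinct leaves.

\begin{definition}[Tree-additive map]
For $Y\subset X$, let $\delta_Y$ be the map equal to $1$ on pairs with exactly one member in $Y$, and to $0$ on other pairs. For an edge $e$, let $\delta_e=\delta_Y$, where $Y$ is the set of leaves on either side of $e$. A map is $T$-additive if it has the form $\sum_e l_e\delta_e$ with real edge lengths $l_e$.
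\end{definition}

\begin{problem}[Weighted least squares]
\label{prob:wls}
Given variances $V_{ij}>0$ and a dissimilarity map $D$, minimize $\sum_{\{i,j\}}V_{ij}^{-1}(D_{ij}-\hat D_{ij})^2$ over the $T$-additive maps $\hat D=\sum_e\hat l_e\delta_e$.
\end{problem}

Each weighted least squares (WLS) estimator $\hat l_e$ is linear in $D$. For equal variances, Vach \cite{Vach} described the solution in terms of averages, and Rzhetsky \& Nei \cite{RN} gave explicit formulas. Their formulas, like those of Pauplin \cite{Pauplin}, have the following property, which was named in \cite{MP}.

\begin{property}[Independence of irrelevant pairs, IIP]
The estimator $\hat l_e$ is IIP if the coefficient of $D_{ij}$ in it is zero whenever the path from $i$ to $j$ avoids both endpoints of $e$.
\end{property}

Mihaescu \& Pachter \cite[Theorem 3.4]{MP} showed that the WLS edge length estimators of a binary tree are all IIP if and only if $V$ is semi-multiplicative. Pardi \& Gascuel \cite{PG} continued this work by studying a general family of edge length formulas. We know of no proof of the characterization other than the original one. That proof collapses the tree around an edge to one with at most eight leaves, analyzes the Lagrange multipliers there, and checks that they lift to $T$. Its converse is an induction over clades, in which the collapsed tree is used again.

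Our purpose is to prove the characterization directly (Theorem \ref{thm:main}). The key idea is to treat all the edges inside a clade at once. We can then work with combinations of them that have weighted mean zero over the clade, and each implication becomes the statement that a vector of norm zero vanishes (Proposition \ref{prop:vertex}). No estimator has to be computed, and nothing is assumed beyond orthogonal projection in finite dimensions. The extension to arbitrary trees is Corollary \ref{cor:general}.

Several ingredients come from earlier work. The Lagrange tree, the normalized weights $\pi_x$ below, and the idea of testing a Lagrange tree against leaf edges all appear in \cite{MP}. Identity (\ref{eq:block}) is the fact underlying Vach's description by averages, and it occurs in dual form in \cite[Proposition 3.5]{MP}. What we add is the statement at one vertex and the two arguments that prove it.

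\section{Lagrange Trees}

This section recalls the standard linear algebra of Problem \ref{prob:wls}. Let $L$ be the space of $T$-additive maps.

\begin{lemma}
\label{lem:basis}
The maps $\delta_e$ form a basis of $L$.
\end{lemma}
{\bf Proof}: Let $e=uv$. On the side of $u$, choose leaves $i,j$ whose path passes through $u$, taking $i=j=u$ if $u$ is a leaf. Choose $k,m$ in the same way for $v$. If $H=\sum_f l_f\delta_f$ then, with the convention $H_{xx}=0$,
\begin{equation}
\label{eq:quartet}
2l_e=H_{ik}+H_{jm}-H_{ij}-H_{km}.
\end{equation}
So $H$ determines its edge lengths. \qed

Put $w_{ij}=V_{ij}^{-1}$ and $\ip{F}{G}=\sum_{\{i,j\}}w_{ij}F_{ij}G_{ij}$. The solution $\hat D$ is the orthogonal projection of $D$ onto $L$ for this inner product, so
\begin{equation}
\label{eq:normal}
\ip{H}{\hat D}=\ip{H}{D}\qquad\mbox{for all }H\in L.
\end{equation}

\begin{definition}[Lagrange tree]
The Lagrange tree of a linear functional $\varphi$ on $L$ is the unique $\Lambda\in L$ such that $\varphi(H)=\ip{\Lambda}{H}$ for all $H\in L$.
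\end{definition}

By (\ref{eq:normal}) we have $\varphi(\hat D)=\ip{\Lambda}{D}$. Hence {\em $\varphi(\hat D)$ does not depend on $D_{ij}$ if and only if $\Lambda_{ij}=0$.}

\section{Main Theorem}

A {\em clade} is the set of leaves on one side of an edge.

\begin{definition}[Semi-multiplicative map \cite{MP}]
The variances $V$ are semi-multiplicative on two disjoint clades $A,B$ if
\begin{equation}
\label{eq:mult}
V_{ab}V_{a'b'}=V_{ab'}V_{a'b}\qquad\mbox{for all }a,a'\in A\mbox{ and }b,b'\in B.
\end{equation}
They are semi-multiplicative with respect to $T$ if this holds for every two disjoint clades that come from different edges.
\end{definition}

\begin{theorem}[Characterization of IIP WLS estimators \cite{MP}]
\label{thm:main}
Let $T$ be binary. The WLS estimators $\hat l_e$ are all IIP if and only if $V$ is semi-multiplicative with respect to $T$.
\end{theorem}

We prove the theorem one vertex at a time. A {\em branch} at an interior vertex $v$ is the set $B$ of leaves of $T$ in one component of $T-v$. The edges of that component are {\em inside} $B$, and a pair $i,j\notin B$ is {\em outside} $B$. If $e$ is inside $B$, then $\delta_e$ vanishes outside $B$. If $f$ is any other edge, including an edge at $v$, then $\delta_f=\delta_Y$ for some $Y$ disjoint from $B$.

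Fix $B$. For a leaf $x\notin B$ and a dissimilarity map $G$, set
\[
Z_x=\sum_{b\in B}w_{xb},\qquad
\pi_x(b)=\frac{w_{xb}}{Z_x},\qquad
\overline G_x=\sum_{b\in B}\pi_x(b)\,G_{xb}.
\]
Thus $\pi_x$ is a probability distribution on $B$, and (\ref{eq:mult}) says that $\pi_a$ is the same for all $a\in A$. If $G$ vanishes outside $B$ and $Y$ is disjoint from $B$, then
\begin{equation}
\label{eq:mean}
\ip{G}{\delta_Y}=\sum_{x\in Y}\sum_{b\in B}w_{xb}G_{xb}=\sum_{x\in Y}Z_x\overline G_x.
\end{equation}

\begin{proposition}
\label{prop:vertex}
Let $A,B,C$ be the branches at a vertex $v$ of degree three. The following are equivalent:
\begin{enumerate}
\item[(i)] For every edge $e$ inside $B$, the estimator $\hat l_e$ does not depend on the values of $D$ outside $B$.
\item[(ii)] $V$ is semi-multiplicative on $A,B$ and on $C,B$.
\end{enumerate}
\end{proposition}
{\bf Proof}: Assume (i). Fix $a,a'\in A$, and let $\Lambda$ be the Lagrange tree of
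\[
\varphi(H)=\sum_{b\in B}\bigl(\pi_a(b)-\pi_{a'}(b)\bigr)H_{ab}.
\]
If $f$ is not inside $B$, then $(\delta_f)_{ab}$ is constant in $b$, so $\varphi(\delta_f)=0$. Therefore $\varphi(\hat D)$ is a linear combination of the $\hat l_e$ with $e$ inside $B$, and by (i), $\Lambda$ vanishes outside $B$. This has two consequences. First, (\ref{eq:mean}) gives $Z_x\overline\Lambda_x=\varphi(\delta_{\{x\}})=0$ for every leaf $x\notin B$. Second, for $b\in B$ and any $c\in C$,
\begin{equation}
\label{eq:four}
\Lambda_{ab}-\Lambda_{a'b}=\Lambda_{ac}-\Lambda_{a'c}=0,
\end{equation}
where the first equality holds because $\Lambda$ is $T$-additive and all four paths pass through $v$. Hence
\[
\ip{\Lambda}{\Lambda}=\varphi(\Lambda)=\overline\Lambda_a-\overline\Lambda_{a'}=0.
\]
So $\varphi=0$, and $\pi_a(b)-\pi_{a'}(b)=\varphi(\delta_{\{b\}})=0$ for every $b\in B$. Exchanging $A$ and $C$ gives the other half of (ii).

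Now assume (ii). By linearity, it suffices to take $D$ supported on the pairs outside $B$ and show that $\hat l_e=0$ for all $e$ inside $B$. The indicators of the pairs between $A$ and $B$, and of those between $C$ and $B$, are
\begin{equation}
\label{eq:block}
\mathbf 1_{AB}=\tfrac12(\delta_A+\delta_B-\delta_C),\qquad
\mathbf 1_{CB}=\tfrac12(\delta_C+\delta_B-\delta_A).
\end{equation}
They are $T$-additive and involve only the edges at $v$. Let $H=\sum_{e\text{ inside }B}\hat l_e\delta_e$. For $b\in B$, the value $H_{xb}$ is the same for all $x\notin B$. So by (ii), $\overline H_x$ takes a single value $s$ on $A$ and a single value $t$ on $C$. The $T$-additive map
\[
G=H-s\mathbf 1_{AB}-t\mathbf 1_{CB}
\]
vanishes outside $B$ and has $\overline G_x=0$ for all $x\notin B$. By (\ref{eq:mean}), it is orthogonal to $\delta_f$ for every $f$ not inside $B$, and hence to $\hat D-G$, which is a combination of these $\delta_f$. Since $G$ and $D$ have disjoint supports, (\ref{eq:normal}) gives
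\[
\ip{G}{G}=\ip{G}{\hat D}=\ip{G}{D}=0.
\]
So $G=0$. For $e$ inside $B$ the coefficient of $\delta_e$ in $G$ is $\hat l_e$, which is therefore zero by Lemma \ref{lem:basis}. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}}: It remains to restate the two definitions in terms of branches. Both restatements are valid in any phylogenetic tree.

(a) {\em All the estimators are IIP if and only if (i) holds for every branch at every interior vertex.} Indeed, the path of a pair outside $B$ avoids the endpoints of all edges inside $B$. Conversely, suppose the path from $i$ to $j$ avoids the endpoints of $e$, and let $v$ be its vertex closest to $e$. Then $e$ is inside a branch at $v$ that contains neither $i$ nor $j$.

(b) {\em $V$ is semi-multiplicative with respect to $T$ if and only if it is semi-multiplicative on every two branches at a common vertex.} Indeed, two such branches are disjoint clades from different edges. Conversely, deleting two different edges $e,f$ cuts $T$ into three parts, each containing a member of $X$. Disjoint clades from $e$ and $f$ must therefore be those of the two outer parts. These lie in different branches at the endpoint of $e$ in the middle part, and (\ref{eq:mult}) passes to subsets.

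When $T$ is binary, Proposition \ref{prop:vertex} says that the conditions in (a) and (b) are equivalent. \qed

\section{Unresolved trees and other corollaries}

The proof in \cite{MP} takes every interior vertex to have degree three, although the statement there does not mention this. The argument above also settles the general case.

\begin{corollary}[Arbitrary trees]
\label{cor:general}
Let $T$ be any phylogenetic $X$-tree. The WLS estimators are all IIP if and only if $V$ is semi-multiplicative with respect to $T$, and is also semi-multiplicative on the two sides of every edge that has an endpoint of degree at least four.
\end{corollary}
{\bf Proof}: Let $B$ be a branch at a vertex $v$ of degree at least four. By (a), (b) and Proposition \ref{prop:vertex}, it suffices to show that (i) holds for $B$ if and only if $\pi_x$ is the same for all $x\notin B$.

Assume (i), and let $a,a'$ be any two leaves not in $B$. Some branch at $v$ other than $B$ contains neither of them. With $c$ in that branch, (\ref{eq:four}) holds, and the first half of the proof of Proposition \ref{prop:vertex} gives $\pi_a=\pi_{a'}$. Conversely, if all the $\pi_x$ agree, then $\overline H_x$ takes a single value $s$, and the second half of the proof applies with $G=H-s\delta_B$. \qed

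\noindent{\bf Example.} The additional condition cannot be dropped. Let $T$ have five leaves and one interior edge, separating $\{1,2,3\}$ from $\{4,5\}$. Of any two disjoint clades from different edges, one is a single leaf, so every $V$ is semi-multiplicative with respect to $T$. But if $V_{14}=2$ and all other variances are $1$, then $V_{14}V_{25}\neq V_{15}V_{24}$, and some estimator is not IIP.
\medskip

The reduction to eight leaves, from which the original proof starts, can now be read off as a consequence.

\begin{corollary}[Mihaescu and Pachter \cite{MP}]
Let $T$ be binary and $V$ semi-multiplicative with respect to $T$. The Lagrange tree $\Lambda$ of the length of $e$ assigns length zero to every edge $f$ that is separated from $e$ by at least two edges.
\end{corollary}
{\bf Proof}: Choose a vertex between $e$ and $f$ that is an endpoint of neither. Name its branches $A,B,C$ so that $f$ is inside $A$ and $e$ is inside $B$. By Proposition \ref{prop:vertex}, $\Lambda$ vanishes outside $B$. Every branch at an endpoint of $f$ lies in $A$ or contains $C$, so the leaves in formula (\ref{eq:quartet}) for the length of $f$ can be chosen in $A\cup C$. \qed

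At most $13$ edges $f$ remain. Their lengths in $\Lambda$ are determined by the equations $\ip{\Lambda}{\delta_f}=1$ for $f=e$ and $\ip{\Lambda}{\delta_f}=0$ for the others, whose matrix is the Gram matrix of independent vectors. This is the system of bounded size solved for each edge in the $O(|X|^2)$ algorithm of \cite[Theorem 4.1]{MP}.

\section{Final remarks}

Theorem \ref{thm:main} concerns all edges simultaneously, as does the proof in \cite{MP}. The IIP property for a single edge does not imply semi-multiplicativity. For example, take the binary tree on five leaves with cherries $\{1,2\}$ and $\{4,5\}$, and let $e$ be the edge at leaf $3$. The only irrelevant pairs for $e$ are the two cherries. By (\ref{eq:block}), the indicator of each is $T$-additive with length zero on $e$, so $\hat l_e$ is IIP for every $V$. Semi-multiplicativity, on the other hand, requires $V_{14}V_{25}=V_{15}V_{24}$. Proposition \ref{prop:vertex} supplies a local statement that does hold: it identifies the constraints on $V$ responsible for one branch, with no assumption on the remaining variances.

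Finally, the induction in the arXiv version of \cite{MP} ends by extracting a ratio of weights from one homogeneous linear equation. This requires that the two coefficients do not both vanish, a point that is not addressed there. No such check arises in the proof above, because $\varphi$ is built from the differences $\pi_a(b)-\pi_{a'}(b)$ themselves, and its vanishing is the desired conclusion.

\end{document}
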